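\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\tU}{\widetilde U}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\sect}[2]{\bigskip\noindent{\bf #1.} {\it #2}\par\nopagebreak\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the cocycle equation\\[1mm]
for Belavin--Drinfeld twists}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip
\noindent
We give a short and complete proof that the element proposed by Isaev and
Ogievetsky for quantizing the Belavin--Drinfeld $r$-matrices is a twist.
The two sides of the cocycle equation arise when powers of two commuting
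maps are applied to the unit, in one order and in the other.

\bigskip\bigskip
\noindent{\bf 1.}
Let $\g$ be a complex simple Lie algebra with Cartan subalgebra $\h$ and
set of simple roots $\Gamma$. A Belavin--Drinfeld triple
$(\Gamma_1,\Gamma_2,\tau)$ is a bijection $\tau:\Gamma_1\to\Gamma_2$
between subsets of $\Gamma$ which preserves scalar products and has no
cycles. Such triples, together with a parameter in $\h\ot\h$, label the
non-skewsymmetric quasitriangular $r$-matrices for $\g$ \cite{BD}. To
quantize one of these $r$-matrices, one looks for an invertible element
$\cF$ of the completed tensor square of $U_q(\g)$ such that
\[
\cF_{12}\,(\Delta\ot\id)\cF=\cF_{23}\,(\id\ot\Delta)\cF . \tag{1}
\]
It turns the standard universal $R$-matrix $\cR$ into a new one,
$\cF_{21}\cR\cF^{-1}$.

Solutions of (1) were found by Hodges \cite{Ho} for disjoint
$\Gamma_1,\Gamma_2$, and by Etingof, Schedler and Schiffmann \cite{ESS}
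for all triples. Isaev and Ogievetsky \cite{IO} gave a formula
\[
\cF=J^{(N)}\cdots J^{(2)}J^{(1)}K \tag{2}
\]
in which $K\in q^{\h\ot\h}$ and each $J^{(k)}$ (their $F^{(k)}$) is a
product of $q$-exponentials. They also outlined a proof of (1).

Here we prove their theorem for every triple and every admissible $K$. We
write down two maps $\phi$ and $\psi$ which involve only the first factor
$J^{(1)}$. One use of the Yang--Baxter equation shows that they commute,
and (1) is then the equality
$\phi^{N+1}\psi^{N+1}(1)=\psi^{N+1}\phi^{N+1}(1)$. The maps are modelled
on operators from \cite{ESS}. The simplification comes from computing their
powers instead of characterizing their fixed points. A comparison with the
earlier proofs closes Section 5.

Section 2 recalls the standard $R$-matrix and rewrites it in the modified
basis. Section 3 attaches a pair of adjoint endomorphisms to a triple. The
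factors $J^{(k)}$ are defined in Section 4, and the theorem is proved in
Section 5. Section 6 contains two examples.

Throughout, $q=e^\hbar$. Either $\hbar$ is a formal parameter (and is
inverted when necessary), or $\hbar\in\mathbb C$ and $q$ is not a root of
unity.

\sect{2}{The standard $R$-matrix in the modified basis.}

We normalize the scalar product by $(\alpha_i,\alpha_j)=d_ia_{ij}$, where
$(a_{ij})$ is the Cartan matrix, and use it to identify $\h$ with $\h^*$.
Elements of $\h\ot\h$ are regarded as bilinear forms on $\h^*$, and
$\Omega$ denotes the scalar product itself. The algebra $U=U_q(\g)$ is
generated by $e_i$, $f_i$, of weights $\alpha_i$, $-\alpha_i$, and by
group-like elements $q^h$, $h\in\h$. The generators obey the Serre
relations and
$[e_i,f_j]=\delta_{ij}(q^{\alpha_i}-q^{-\alpha_i})/(q^{d_i}-q^{-d_i})$.
The counit is $\epsilon$, and
\[
\Delta(e_i)=e_i\ot q^{\alpha_i}+1\ot e_i,\qquad
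\Delta(f_i)=f_i\ot1+q^{-\alpha_i}\ot f_i .
\]

A word $I=(i_1,\dots,i_n)$ has content
$\beta=\alpha_{i_1}+\dots+\alpha_{i_n}$. We put
$e_I=e_{i_1}\cdots e_{i_n}$, and similarly for other letters. Let
$U^+_\beta$ and $U^-_\beta$ be the spans of the $e_I$ and of the $f_I$
with $I$ of content $\beta$. We use two standard facts (\cite{Dr};
\cite[Chapters 6--8]{Ja}, where the tensor factors are in the opposite
order).

\smallskip\noindent
(R1) There is a nondegenerate pairing of $U^+_\beta$ with $U^-_\beta$
given by
\[
\langle e_I,f_L\rangle=c_I\sum_w
\prod_{\substack{r<s\\ w(r)>w(s)}}q^{(\alpha_{i_r},\alpha_{i_s})},
\qquad c_I=\prod_r\bigl(q^{-d_{i_r}}-q^{d_{i_r}}\bigr)^{-1}. \tag{3}
\]
Here $L=(l_1,\dots,l_n)$, and $w$ runs over the permutations with
$l_{w(r)}=i_r$ for all $r$. Different contents are declared orthogonal.

\smallskip\noindent
(R2) Let $\theta_\beta\in U^+_\beta\ot U^-_\beta$ be the canonical element
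of this pairing and $\theta=\sum_\beta\theta_\beta$. Then
$\cR=(\theta\,q^{-\Omega})^{-1}$ is the standard universal $R$-matrix. It
satisfies $\cR\Delta(x)=\Delta^{\rm op}(x)\cR$,
$(\Delta\ot\id)\cR=\cR_{13}\cR_{23}$ and
$(\id\ot\Delta)\cR=\cR_{13}\cR_{12}$.

\smallskip
Infinite sums are formal series in the weights. They become finite on
tensor products of finite-dimensional weight modules. An exponential
$q^c$, $c\in\h\ot\h$, is moved past an element $x$ of weight $\beta$ by
the rules
\[
q^c(x\ot1)q^{-c}=x\ot q^{c(\beta,\cdot)},\qquad
q^c(1\ot x)q^{-c}=q^{c(\cdot,\beta)}\ot x . \tag{4}
\]

We now pass to the modified basis of \cite{IO} (see also \cite{Ho}). For
$b\in\h\ot\h$ put $K=q^b$, $A=b-b_{21}$ and
\[
X_\beta=q^{-b(\cdot,\beta)},\qquad Y_\beta=q^{b(\beta,\cdot)},\qquad
R^\pm_\beta=q^{\pm\beta+A(\beta,\cdot)} .
\]
Let $E_i=X_{\alpha_i}e_i$, $F_i=f_iY_{\alpha_i}$ and
$\tD(x)=K\Delta(x)K^{-1}$. By (4),
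\[
\tD(E_i)=E_i\ot R^+_{\alpha_i}+1\ot E_i,\qquad
\tD(F_i)=F_i\ot1+R^-_{\alpha_i}\ot F_i . \tag{5}
\]
Let $\tU^+$ and $\tU^-$ be the unital subalgebras generated by the $E_i$
and by the $F_i$. For a word $I$ of content $\beta$ we have
\[
E_I=q^{b_I}X_\beta e_I,\qquad F_I=q^{-b_I}f_IY_\beta,\qquad
b_I=\sum_{r<s}b(\alpha_{i_r},\alpha_{i_s}). \tag{6}
\]
Thus the homogeneous components of these subalgebras are
$\tU^+_\beta=X_\beta U^+_\beta$ and $\tU^-_\beta=U^-_\beta Y_\beta$. We
pair them by $\langle X_\beta x,yY_\beta\rangle=\langle x,y\rangle$. For
each $w$ in (3), the difference $b_I-b_L$ is the sum of
$A(\alpha_{i_r},\alpha_{i_s})$ over the inversions of $w$. Hence
\[
\langle E_I,F_L\rangle=c_I\sum_w
\prod_{\substack{r<s\\ w(r)>w(s)}}
q^{(\Omega+A)(\alpha_{i_r},\alpha_{i_s})}. \tag{7}
\]
By (4), $K(x\ot y)K^{-1}=X_\beta x\ot yY_\beta$ for $x\in U^+_\beta$,
$y\in U^-_\beta$. So the canonical element of the pairing (7) is
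$\Theta=K\theta K^{-1}=\sum_\beta\Theta_\beta$.

Write $\Delta_1=\tD\ot\id$, $\Delta_2=\id\ot\tD$ and
$M^\pm=\sum_\beta(1\ot R^\pm_\beta\ot1)\,(\Theta_\beta)_{13}$. In terms of
$\Theta$, the axioms of the $R$-matrix give
\[
\Delta_1\Theta=\Theta_{23}M^+,\qquad \Delta_2\Theta=\Theta_{12}M^-,
\tag{8}
\]
\[
(\Delta_1\Theta)\,\Theta_{12}=(\Delta_2\Theta)\,\Theta_{23}. \tag{9}
\]
Indeed, $K$ solves (1), both sides being $K_{12}K_{13}K_{23}$. Therefore
$K_{21}\cR K^{-1}$ is a universal $R$-matrix for $\tD$ \cite{Re}. Its
inverse is $Q=\Theta Z$ with $Z=q^{A-\Omega}$, and
$\Delta_1Q=Q_{23}Q_{13}$, $\Delta_2Q=Q_{12}Q_{13}$. These equalities are
(8), because (4) gives $Z_{23}\Theta_{13}Z_{23}^{-1}=M^+$ and
$Z_{12}\Theta_{13}Z_{12}^{-1}=M^-$. The Yang--Baxter equation for $Q$
reads $(\Delta_1Q)Q_{12}=(\Delta_2Q)Q_{23}$. Since $\Theta$ has total
weight zero, $\Theta_{12}$ commutes with $Z_{13}Z_{23}$ and $\Theta_{23}$
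commutes with $Z_{12}Z_{13}$. Cancelling $Z_{12}Z_{13}Z_{23}$ on the right
gives (9).

\sect{3}{Belavin--Drinfeld triples and adjoint endomorphisms.}

Fix a triple $(\Gamma_1,\Gamma_2,\tau)$. We extend $\tau$ additively to
sums of roots from $\Gamma_1$ and write $\alpha_{\tau i}=\tau\alpha_i$.
Call $K=q^b$ {\it admissible} if it satisfies the condition of \cite{IO},
$R^+_\alpha=R^-_{\tau\alpha}$ for all $\alpha\in\Gamma_1$. Explicitly,
\[
A(\tau\alpha-\alpha,\,\cdot\,)=(\tau\alpha+\alpha,\,\cdot\,),
\qquad\alpha\in\Gamma_1. \tag{10}
\]

\head{Proposition.} {\it Admissible elements $K$ exist. For each of them
there are unital algebra endomorphisms $S$ of $\tU^+$ and $T$ of $\tU^-$
such that
\[
S(E_{\tau i})=E_i,\qquad T(F_i)=F_{\tau i}\qquad(\alpha_i\in\Gamma_1),
\]
and all other generators are sent to zero. They satisfy}
\[
(S\ot\id)\Theta=(\id\ot T)\Theta. \tag{11}
\]

\head{Proof.}
The first assertion goes back to \cite{BD}. As $\tau$ has no cycles, the
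vectors $\tau\alpha-\alpha$, $\alpha\in\Gamma_1$, are linearly
independent. Thus (10) prescribes $A$ on $W\times\h^*$, where $W$ is their
span. The prescription is skewsymmetric on $W\times W$, since
\[
(\tau\alpha+\alpha,\tau\beta-\beta)+(\tau\beta+\beta,\tau\alpha-\alpha)
=2(\tau\alpha,\tau\beta)-2(\alpha,\beta)=0 .
\]
So it extends to a skewsymmetric form $A$ on $\h^*$, and one can take
$b=A/2$.

Now let $K$ be any admissible element. For $\alpha,\beta\in\Gamma_1$,
\begin{align*}
A(\tau\alpha,\tau\beta)-A(\alpha,\beta)
&=A(\tau\alpha-\alpha,\tau\beta)-A(\tau\beta-\beta,\alpha)\\
&=(\tau\alpha+\alpha,\tau\beta)-(\tau\beta+\beta,\alpha)=0 .
\end{align*}
Hence $\tau$ preserves $A$ as well as $\Omega$. Define $S$ and $T$ first
on the free algebras in the letters $E_i$ and $F_i$. Then
\[
\langle S(E_I),F_L\rangle=\langle E_I,T(F_L)\rangle .
\]
Indeed, both sides vanish unless $L$ is a word in $\Gamma_1$ and $I$ is a
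rearrangement of $\tau L$, and in that case they agree by (7). By
nondegeneracy, a combination of words is zero in $\tU^\pm$ exactly when it
is orthogonal to all words. So $S$ and $T$ descend to mutually adjoint
endomorphisms of $\tU^+$ and $\tU^-$. Adjointness, written in terms of the
canonical element, is (11). $\bullet$

\sect{4}{The factors and the Cartan--Weyl basis.}

The degree $N$ of the triple is the largest $k$ for which $\tau^k$ is
defined on some simple root.\footnote{This agrees with the examples in
\cite{IO}. The chain of subsets in Section 3 of that paper is indexed from
zero and would give $N-1$.} Using (11), we put
\[
J^{(k)}=(\id\ot T^k)\Theta=(S^k\ot\id)\Theta,\qquad
J=J^{(N)}\cdots J^{(2)}J^{(1)}. \tag{12}
\]
The maps $S^{N+1}$ and $T^{N+1}$ kill every generator. So they coincide
with the counit, and $J^{(N+1)}=1$.

The proof in Section 5 needs only (12). Let us check that these are the
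factors of \cite{IO}. Choose a normal order of the positive roots. For a
composite root $\gamma$ take a minimal interval $\alpha<\beta$ with
$\alpha+\beta=\gamma$, and define inductively
$e_\gamma=e_\alpha e_\beta-q^{-(\alpha,\beta)}e_\beta e_\alpha$, and
$f_\gamma$ by the same rule. The product formula for the standard
$R$-matrix \cite{KT} then has the form
\[
\theta=\prod_{\gamma>0}^{\longrightarrow}
\exp_{q_\gamma}(-\lambda a_\gamma\,e_\gamma\ot f_\gamma),\qquad
\exp_p(z)=\sum_{n\ge0}z^n\prod_{m=1}^n\frac{p-1}{p^m-1},
\]
where $q_\gamma=q^{(\gamma,\gamma)}$, $\lambda=q-q^{-1}$, and the
$a_\gamma$ are nonzero constants.

The modified root vectors $E_\gamma$ and $F_\gamma$ of \cite{IO} are given
by the same recursion, with the coefficients
$q^{-(\alpha,\beta)+A(\alpha,\beta)}$ and
$q^{-(\alpha,\beta)-A(\alpha,\beta)}$ respectively. By (6) and induction,
$E_\gamma=t_\gamma X_\gamma e_\gamma$ and
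$F_\gamma=t_\gamma^{-1}f_\gamma Y_\gamma$, where $t_{\alpha_i}=1$ and
$t_\gamma=t_\alpha t_\beta q^{b(\alpha,\beta)}$. Hence
$K(e_\gamma\ot f_\gamma)K^{-1}=E_\gamma\ot F_\gamma$, and
\[
J^{(k)}=\prod_{\gamma>0}^{\longrightarrow}
\exp_{q_\gamma}\bigl(-\lambda a_\gamma\,E_\gamma\ot T^k(F_\gamma)\bigr).
\tag{13}
\]
Only the roots on which $\tau^k$ is defined contribute, since
$T^k(F_\gamma)=0$ for the others. This is the formula of \cite{IO}, where
$T^k(F_\gamma)$ is written $F_{\tau^k(\gamma)}$; see Example ii) on this
notation.

\sect{5}{The cocycle equation.}

\noindent{\bf Theorem.} {\it For every Belavin--Drinfeld triple and every
admissible $K$, the element $\cF=J^{(N)}\cdots J^{(1)}K$ satisfies the
cocycle equation {\rm(1)}.}

\head{Proof.}
Substitute $\cF=JK$ in (1) and cancel $K_{12}K_{13}K_{23}$ on the right.
The equation becomes
\[
J_{12}\,\Delta_1J=J_{23}\,\Delta_2J. \tag{14}
\]
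We work in the algebra of series
$\prod_{\beta,\gamma}\tU^+_\beta\ot U\ot\tU^-_\gamma$. It contains all the
factors in (8), (9) and (14). This follows from (5) and from the fact that
each term of $\Theta$ or $J$ has words of equal length in its two tensor
factors. The algebra has two commuting endomorphisms,
$S_1=S\ot\id\ot\id$ and $T_3=\id\ot\id\ot T$. Put
\[
G=J^{(1)},\qquad u=\Delta_1G=T_3(\Delta_1\Theta),\qquad
v=\Delta_2G=S_1(\Delta_2\Theta).
\]

By (11), the homogeneous components of $G$ are
$G_\beta=(\id\ot T)\Theta_\beta=(S\ot\id)\Theta_{\tau\beta}$, where
$\beta$ runs over sums of roots from $\Gamma_1$. Hence
\[
T_3(M^+)=\sum_\beta(1\ot R^+_\beta\ot1)(G_\beta)_{13},\qquad
S_1(M^-)=\sum_\beta(1\ot R^-_{\tau\beta}\ot1)(G_\beta)_{13}.
\]
Since $K$ is admissible, these are one and the same element $M$. So (8)
gives
\[
u=G_{23}M,\qquad v=G_{12}M .
\]
Applying $S_1T_3$ to (9), we find
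\[
S_1(u)\,G_{12}=T_3(v)\,G_{23}. \tag{15}
\]
Multiplication by $M$ on the right turns this into
$S_1(u)\,v=T_3(v)\,u$. Therefore the maps
\[
\phi(x)=T_3(x)\,u,\qquad \psi(x)=S_1(x)\,v
\]
commute:
\[
\phi\psi(x)=T_3S_1(x)\,T_3(v)\,u=S_1T_3(x)\,S_1(u)\,v=\psi\phi(x).
\]

Take $n=N+1$. By (12), $T_3^{k-1}(u)=\Delta_1J^{(k)}$ and
$S_1^{k-1}(v)=\Delta_2J^{(k)}$. As $S^n$ and $T^n$ are the counit,
\begin{align*}
\phi^n(x)&=T_3^n(x)\,T_3^{n-1}(u)\cdots T_3(u)\,u
=(\id\ot\id\ot\epsilon)(x)\;\Delta_1J,\\
\psi^n(x)&=S_1^n(x)\,S_1^{n-1}(v)\cdots S_1(v)\,v
=(\epsilon\ot\id\ot\id)(x)\;\Delta_2J .
\end{align*}
The counit axiom now yields
\[
J_{12}\,\Delta_1J=\phi^n(\Delta_2J)=\phi^n\psi^n(1)
=\psi^n\phi^n(1)=\psi^n(\Delta_1J)=J_{23}\,\Delta_2J ,
\]
which is (14). $\bullet$

\head{Remark 1.}
The element $\cF$ is invertible, and
$(\epsilon\ot\id)\cF=(\id\ot\epsilon)\cF=1$. So $\cF_{21}\cR\cF^{-1}$ is a
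universal $R$-matrix. To find its classical limit, let $\hbar$ be formal
and let $x_{\pm\gamma}\in\g$ be root vectors with
$(x_\gamma,x_{-\gamma})=1$. Then
$\theta=1-2\hbar\sum_{\gamma>0}x_\gamma\ot x_{-\gamma}+O(\hbar^2)$. Modulo
$\hbar$, the map $T$ is the endomorphism of the negative nilpotent
subalgebra of $\g$ induced by $\tau$. By (13),
$\cF_{21}\cR\cF^{-1}=1+2\hbar r+O(\hbar^2)$ with
\[
r=r_0+\sum_{\gamma>0}x_\gamma\ot x_{-\gamma}
+\sum_{k\ge1}\sum_{\gamma>0}x_\gamma\wedge T^k(x_{-\gamma}),
\qquad r_0=\tfrac12(\Omega-A),
\]
where $x\wedge y=x\ot y-y\ot x$. Condition (10) reads
$(\tau\alpha\ot\id+\id\ot\alpha)r_0=0$. Thus $r$ is the Belavin--Drinfeld
$r$-matrix of the triple, and every Cartan part allowed in \cite{BD}
occurs.

\head{Remark 2.}
The maps $\phi$ and $\psi$ are analogues of the three-component operators
in \cite[Section 4]{ESS}, whose method stems from \cite{ABRR,JKOS}. The
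idea that such operators commute because of the Yang--Baxter equation is
Lemma 4.2 of \cite{ESS}. There, and in the non-dynamical version for small
quantum groups \cite[Section 3]{Ne}, the commutation is one step of a
fixed-point argument. One also has to extend $\tau$ to an isometry of the
Cartan part, solve the ABRR equation, and show that the solution obeys a
mirror equation. One then proves a uniqueness statement in three
components, and shows by a computation with Cartan factors that each side
of the cocycle equation solves both three-component equations. None of
these further steps occurs above. The powers of $\phi$ and $\psi$ produce
the two sides directly, and $S$, $T$ are never applied to a Cartan element.

The other known route is outlined in \cite{IO}. It is carried out in
\cite[Section 2.4]{JKOS} for dynamical twists, and in
\cite[Section 2.2]{BRT} for the Cremmer--Gervais triple; the latter paper
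also uses a pair of shifts defined only on the nilpotent subalgebras. On
that route one splits both coproducts of every factor, proves a
two-parameter family of Yang--Baxter relations among the pieces, and
reorders the resulting products by induction. Here only the coproducts of
$J^{(1)}$ are split, the single relation (15) replaces the family, and no
product is reordered.

\sect{6}{Examples.}

We write $A_{ij}=A(\alpha_i,\alpha_j)$.

\head{i) The Cremmer--Gervais triple for $sl(4)$} (cf.\ \cite{IO}).
Here $\tau\alpha_1=\alpha_2$, $\tau\alpha_2=\alpha_3$, $N=2$ and
$A_{ij}=\delta_{i,j+1}-\delta_{j,i+1}$. The factors are
$J^{(2)}=\exp_{q^2}(-\lambda E_1\ot F_3)$ and
\begin{align*}
G={}&\exp_{q^2}(-\lambda E_1\ot F_2)\,
\exp_{q^2}\bigl(q^{-1}\lambda\,[E_1,E_2]\ot(F_2F_3-q^2F_3F_2)\bigr)\\
&\times\exp_{q^2}(-\lambda E_2\ot F_3).
\end{align*}
Relation (15) becomes
\[
G_{23}\exp_{q^2}(-\lambda E_1\ot R^+_{\alpha_2}\ot F_3)\,G_{12}
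=G_{12}\exp_{q^2}(-\lambda E_1\ot R^-_{\alpha_2}\ot F_3)\,G_{23}.
\]
Its component in $E_1\ot U\ot F_3$ is the relation
$[E_2,F_2]=(R^+_{\alpha_2}-R^-_{\alpha_2})/\lambda$.

\head{ii) A triple for $sl(5)$ which reverses the order.}
Let $\tau\alpha_1=\alpha_4$ and $\tau\alpha_2=\alpha_3$, so that $N=1$.
Take a normal order with $\alpha_1<\alpha_2$ and $\alpha_3<\alpha_4$, and
let $\gamma=\alpha_1+\alpha_2$. Then
$T(F_\gamma)=F_4F_3-q^{1+A_{34}}F_3F_4$. The root vector which the same
order assigns to $\tau\gamma$ is $F_3F_4-q^{1-A_{34}}F_4F_3$, and the two
are not proportional.

Using the second vector in (13) would change $J$, in lowest degree, by
$E_\gamma\ot y$ with $y=sF_3F_4+tF_4F_3\ne0$. Since $y$ commutes with
$E_1$ and $E_2$, the components of (14) in $\tU^+_\gamma\ot U\ot F_3$ and
$\tU^+_\gamma\ot U\ot F_4$ would then require
$\tD(y)=y\ot1+R^-_{\tau\gamma}\ot y$. By (5) this means
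$s+q^{A_{34}-1}t=0$ and $q^{-A_{34}-1}s+t=0$, which forces $y=0$. So the
symbol $F_{\tau^k(\gamma)}$ in \cite{IO} has to be read as
$T^k(F_\gamma)$, the root vector for the order transported by $\tau^k$.

\end{document}
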